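\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\renewcommand{\proofname}{\textnormal{\textbf{Proof}}}
\begin{document}
\title{A Short Proof of Brent's Condition for Maximal Period}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Brent showed how to decide from its coefficients whether an irreducible
linear recurrence (mod $2^w$) has maximal period. We derive his theorem
from one substitution in a polynomial division. The same argument gives the
exact period for every $w$, whether or not it is maximal. The application to
primitive trinomials follows by inspecting a single coefficient.
\end{abstract}

\section{Introduction}

Reduced mod $2^w$, the Fibonacci numbers have period $3\cdot 2^{w-1}$.
Recurrences with longer lags, such as
\[ x_n \equiv x_{n-s}+x_{n-r} \pmod{2^w}, \]
are a standard source of pseudo-random numbers, and it is useful to know
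whether their periods also double with each additional bit.

More generally, let $w\ge1$ and let $(x_n)_{n\ge0}$ satisfy
\begin{equation}
 q_0x_n+q_1x_{n+1}+\cdots+q_rx_{n+r}\equiv 0 \pmod{2^w}, \label{eq:rec}
\end{equation}
where
\[ Q(t)=q_0+q_1t+\cdots+q_rt^r \]
has integer coefficients and degree $r>0$. Our standing assumptions are those
of Brent's theorem: $q_0$ and $q_r$ are odd, $Q(t)$ is irreducible mod~2, and
some initial value $x_j$ ($0\le j<r$) is odd. The recurrence can be run in
both directions, so the sequence is purely periodic. We write $p_w$ for its
least period, and $\lambda$ for the order of $t$ in the field
$\mathbb{F}_2[t]/Q(t)$. As a divisor of $2^r-1$, the number $\lambda$ is odd.
If $\lambda=2^r-1$ then $Q(t)$ is called \emph{primitive}.

The bound $p_w\le 2^{w-1}\lambda$ is classical~\cite{Ward}.
Brent~\cite[Theorem~2]{Brent} proved that
\[ p_w=2^{w-1}\lambda \]
for all $w$ iff neither $Q(t)$ nor $Q(-t)$ satisfies a congruence which he
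named ``Condition~S''. Our aim is a simpler proof of this result, including
the bounds which Brent gives when the period is not maximal. The result is
contained in Theorem~\ref{thm:main}, and Section~\ref{sec:main} is a
complete proof.

The shortest earlier proof known to us is Knuth's condensation of Brent's
argument~\cite[exercise 3.2.2--30, with exercise 3.2.2--11]{Knuth}.
That argument uses the even and odd parts of $Q$ to construct a square root
of $t$ mod $(2,Q)$. It lifts congruences between squares to the moduli 4
and~8, decides when $t^\lambda\equiv\pm1$ mod $(4,Q)$, and reaches general
$w$ by induction. To pass from powers of $t$ to the sequence, Brent uses
generating functions and Hensel's Lemma.

We instead divide $t^\lambda+1$ by $Q(t)$ and replace $t$ by $-t^2$. The
outcome is one equality between exponents of 2 (Theorem~\ref{thm:key}), which
covers both directions of the criterion and all moduli $2^w$ at once. No square
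roots are extracted, nothing is lifted, and there is no induction on $w$.

Several ingredients are well known. The reduction of the problem to the
powers of 2 dividing $t^\lambda\pm1$ goes back to Ward~\cite{Ward}, and our
factorization~(\ref{eq:factor}) is the usual way of ``lifting the exponent''.
The product $Q(t)Q(-t)$ is Graeffe's root-squaring transform. It is used in
coding theory to find the divisors of $t^\lambda-1$ mod~4~\cite{HKCSS}, and in
2-adic arithmetic to compute Teichm\"uller moduli~\cite[Chapter~12]{Handbook}.
Nechaev gave another coefficient criterion for maximal period, which
Kuzmin~\cite{Kuzmin} extended to odd prime powers. For second-order
recurrences, Jones~\cite{Jones} compares the periods mod $p$ and mod $p^2$ by
evaluating the polynomial at the $p$-th power of a root. What we have not found
elsewhere is the proof of Theorem~\ref{thm:key} and the resulting
formula~(\ref{eq:period}) for the period in terms of the coefficients.

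We work in the ring $A=R[t]/Q(t)$, where $R$ is the ring of rational numbers
with odd denominator, and write $\theta$ for the class of $t$. If $F$ is an
element of $R[t]$ or of $A$, then $\nu(F)$ denotes the largest $k$ such that
$2^k$ divides $F$ in that ring, with $\nu(0)=\infty$. We call $F$ \emph{odd}
if $\nu(F)=0$.

\section{The Condition and the Exact Period}
\label{sec:main}

Since $q_r$ is a unit of $R$, the powers $1,\theta,\ldots,\theta^{r-1}$ are
a basis of $A$ over $R$. Since $A/2A$ is a field, a product of odd elements
is odd, so $\nu(\alpha\beta)=\nu(\alpha)+\nu(\beta)$ in $A$. Also
$F(\pm\theta^2)\equiv F(\theta)^2 \pmod 2$ for every $F\in R[t]$, so
$F(\pm\theta^2)$ is odd whenever $F(\theta)$ is. On removing the common power
of 2 from the coefficients of $F$, we obtain
\begin{equation}
 \nu(F(\pm\theta^2))=\nu(F(\theta))=\nu(F)\qquad\text{if }\deg F<r.
 \label{eq:nu}
\end{equation}

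The first Lemma disposes of the initial values
(compare~\cite[Lemma~2]{Brent}).

\begin{lemma}\label{lem:order}
A positive integer $p$ is a period of $(x_n)$ mod $2^w$ iff
$\nu(\theta^p-1)\ge w$.
\end{lemma}

\begin{proof}
By~(\ref{eq:rec}), there is an $R$-linear map
$L\colon A\to\mathbb{Z}/2^w\mathbb{Z}$ with $L(\theta^n)=x_n$ for all
$n\ge0$. Thus $p$ is a period iff $L$ vanishes on every multiple of
$\theta^p-1$. It does so if $2^w$ divides $\theta^p-1$. Otherwise
$\theta^p-1=2^k\alpha$ with $k<w$ and $\alpha$ odd. Choose $\beta$ with
$\alpha\beta\equiv1\pmod 2$, and $j$ with $x_j$ odd. Then
$2^{w-1}\alpha\beta\theta^j$ is a multiple of $\theta^p-1$, and $L$ maps it
to $2^{w-1}x_j\ne0$.
\end{proof}

\medskip
\noindent{\bf Condition S} (Brent)
\medskip

This is the requirement that
\[ Q(t)^2+Q(-t)^2\equiv 2q_rQ(t^2)\pmod 8 . \]
When it is applied to $Q(-t)$, the leading coefficient $q_r$ becomes
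$(-1)^rq_r$.

We express the condition by means of the two exponents
\begin{align*}
 a&=\nu\bigl(Q(t)Q(-t)-(-1)^rq_rQ(t^2)\bigr),\\
 b&=\nu\bigl(Q(t)Q(-t)-q_rQ(-t^2)\bigr).
\end{align*}
Replacing $Q(t)$ by $Q(-t)$ interchanges $a$ and $b$, changes $\theta$ to
$-\theta$, and preserves $\lambda$. Hence only the assertions about $b$ need
to be proved in the next two results.

\begin{lemma}\label{lem:S}
$Q(t)$ satisfies Condition~S iff $b\ge2$, and $Q(-t)$ satisfies it iff
$a\ge2$.
\end{lemma}

\begin{proof}
Put $K(t)=(Q(t)-Q(-t))/2\in\mathbb{Z}[t]$. Then
\[
 Q(t)^2+Q(-t)^2-2q_rQ(t^2)
 =2\bigl(Q(t)Q(-t)-q_rQ(-t^2)\bigr)+4\bigl(K(t)^2-q_rK(t^2)\bigr),
\]
and the last term vanishes mod~8 because $K(t)^2\equiv K(t^2)\pmod 2$.
\end{proof}

We now come to the substitution on which the proof rests.

\begin{theorem}\label{thm:key}
$\nu(\theta^\lambda-1)=a$ and $\nu(\theta^\lambda+1)=b$.
\end{theorem}

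\begin{proof}
Divide in $R[t]$:
\begin{equation}
 t^\lambda+1=Q(t)H(t)+U(t),\qquad \deg U<r. \label{eq:div}
\end{equation}
Then $U(\theta)=\theta^\lambda+1$, so $\nu(U)=\nu(\theta^\lambda+1)\ge1$.
As $\lambda$ is odd, $t^\lambda+1$ has no repeated factor mod~2. Thus $Q$
does not divide $H$ mod~2, which means that $H(\theta)$, and hence
$H(-\theta^2)$, is odd.

Set $t=-\theta^2$ in~(\ref{eq:div}). The left side becomes
$1-\theta^{2\lambda}=(1-\theta^\lambda)U(\theta)$, so
\[ Q(-\theta^2)H(-\theta^2)=(1-\theta^\lambda)U(\theta)-U(-\theta^2). \]
By~(\ref{eq:nu}), $U(\theta)$ and $U(-\theta^2)$ both have exponent $\nu(U)$,
and the first is multiplied by the even element $1-\theta^\lambda$. Therefore
the right side has exponent $\nu(U)$, also when $U=0$, and
\[ \nu(Q(-\theta^2))=\nu(U)=\nu(\theta^\lambda+1). \]

Finally, $Q(t)Q(-t)-q_rQ(-t^2)$ contains only even powers of $t$, and its
terms of degree $2r$ cancel. It therefore equals $D(t^2)$, where $\deg D<r$
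and $\nu(D)=b$. Setting $t=\theta$ gives $-q_rQ(-\theta^2)=D(\theta^2)$, so
$\nu(Q(-\theta^2))=b$ by~(\ref{eq:nu}).
\end{proof}

The period can now be read off. Parts (i)--(iii) below are Brent's theorem.

\begin{theorem}\label{thm:main}
For all $w\ge1$,
\begin{equation}
 p_w=\begin{cases}
  \lambda, & \text{if } w\le a;\\
  2^{\max(1,\;w+1-a-b)}\lambda, & \text{if } w>a.
 \end{cases} \label{eq:period}
\end{equation}
In particular:
\begin{enumerate}
\item[(i)] if $Q(-t)$ satisfies Condition~S, then $p_w\le2^{w-2}\lambda$
 for all $w\ge2$;
\item[(ii)] if $Q(t)$ satisfies Condition~S, then $p_w\le2^{w-2}\lambda$
 for all $w\ge3$;
\item[(iii)] $p_w=2^{w-1}\lambda$ for all $w\ge1$ iff neither $Q(t)$ nor
 $Q(-t)$ satisfies Condition~S.
\end{enumerate}
\end{theorem}

\begin{proof}
For $k\ge1$ we have
\begin{equation}
 \theta^{2^k\lambda}-1=(\theta^\lambda-1)(\theta^\lambda+1)
 \prod_{j=1}^{k-1}\bigl(\theta^{2^j\lambda}+1\bigr). \label{eq:factor}
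\end{equation}
The first two factors are even, with exponents $a$ and $b$ by
Theorem~\ref{thm:key}. Each remaining factor is $2$ mod~4, since it has the
form $(1+2\alpha)^2+1$. Hence
\[ \nu(\theta^{2^k\lambda}-1)=a+b+k-1. \]
By Lemma~\ref{lem:order}, $p_w$ is a multiple of $\lambda$ and divides
$2^k\lambda$ for large $k$. So $p_w=2^k\lambda$ for the least $k\ge0$ with
$\nu(\theta^{2^k\lambda}-1)\ge w$, which is~(\ref{eq:period}).

Now use Lemma~\ref{lem:S}. If neither polynomial satisfies Condition~S, then
$a=b=1$ and $p_w=2^{w-1}\lambda$ for all $w$. If either does, then $a+b\ge3$
and $p_w\le2^{w-2}\lambda$ for $w\ge3$. If $Q(-t)$ does, then $a\ge2$, so
also $p_2=\lambda$.
\end{proof}

For example, the Fibonacci polynomial $Q(t)=t^2-t-1$ has $\lambda=3$, and the
polynomials defining $a$ and $b$ are $2-2t^2$ and $2-4t^2$. Thus $a=b=1$ and
$p_w=3\cdot2^{w-1}$.

\section{Trinomials}

Brent's results on trinomials~\cite[Theorems~3 and~4]{Brent} follow from his
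idea of comparing coefficients. With the product $Q(t)Q(-t)$, his three
parity cases can be treated together.

\begin{theorem}\label{thm:tri}
Let $Q(t)=q_0+q_st^s+q_rt^r$, where $0<s<r$, be irreducible mod~2.
If $r\ne2s$, then $p_w=2^{w-1}\lambda$ for all $w\ge1$. In particular,
$p_w=2^{w-1}(2^r-1)$ if $Q(t)$ is primitive and $r>2$.
\end{theorem}

\begin{proof}
By irreducibility, $q_s$ is odd and $r$, $s$ are not both even. So exactly
two of the exponents $0,s,r$, say $j$ and $k$, have the same parity. The only
cross term to survive in $Q(t)Q(-t)$ is $\pm2q_jq_kt^{j+k}$. All other terms of
$Q(t)Q(-t)$, and all terms of $Q(\pm t^2)$, have degree $0$, $2s$ or $2r$.
If $r\ne2s$, then $j+k\in\{s,r,r+s\}$ is none of these. Hence both
polynomials defining $a$ and $b$ have a coefficient equal to $2$ mod~4, so
$a=b=1$ and Theorem~\ref{thm:main} applies.

If $r=2s>2$, then $Q(t)$ divides $t^{3s}-1$ mod~2. Thus
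$\lambda\le3s<2^r-1$, and $Q(t)$ is not primitive.
\end{proof}

\section{Exceptional Polynomials}

Brent~\cite[Table~1]{Brent} lists primitive polynomials with coefficients
$0,\pm1$ which satisfy Condition~S, and calls them \emph{exceptional}. His
theorem bounds their periods from above. Formula~(\ref{eq:period}) determines
the periods at the cost of one polynomial multiplication, as the first two
entries of his table illustrate.

For $Q(t)=1-t+t^2$, the polynomials defining $a$ and $b$ are $2t^2$ and $0$.
Thus $a=1$ and $b=\infty$, so $p_1=3$ and $p_w=6$ for all $w\ge2$.

For $Q(t)=1-t-t^2+t^4+t^5$, they are $2-4t^2+2t^4+2t^8$ and $-4t^2+4t^4$.
Thus $a=1$ and $b=2$, so $p_1=31$, $p_2=62$, and $p_w=31\cdot2^{w-2}$ for
$w\ge3$. Here the bound in Theorem~\ref{thm:main}(ii) is attained.

\end{document}
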